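\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\KKK{{\mathbb K}}
\newcommand\PPP{{\mathbb P}}
\newcommand\QQQ{{\mathbb Q}}
\newcommand\SSS{{\mathbb S}}
\newcommand\BB{{\mathcal B}}
\newcommand\CC{{\mathcal C}}
\newcommand\DD{{\mathcal D}}
\newcommand\FF{{\mathcal F}}
\newcommand\TT{{\mathcal T}}
\newcommand\VV{{\mathcal V}}
\newcommand\WW{{\mathcal W}}
\newcommand\NN{{\mathfrak N}}
\newcommand\cccc{{\mathfrak c}}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\cat{{}^{\frown}}
\newcommand\lh{\mathrm{lh}}
\newcommand\lw{^{<\omega_1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Weird Spaces With and Without\\ the Continuum Hypothesis}
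\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct in ZFC a nondegenerate separable continuum in which no perfect
set is totally disconnected. If $2^{\aleph_0}<2^{\aleph_1}$, or just if there
is a Gregory tree, it can be made first countable. However, the Continuum
Hypothesis does not imply that such a space can be hereditarily Lindel\"of.
This answers a question of Hart and Kunen.
\end{abstract}

\section{Introduction}

Spaces are Hausdorff throughout. A \emph{perfect} set is a nonempty closed set
without isolated points. A \emph{continuum} is a nonempty compact connected
space, possibly a single point. We write $\cccc$ for $2^{\aleph_0}$, HS for
hereditarily separable, and HL for hereditarily Lindel\"of. The following
notion is from \cite{HK1}:

\begin{definition}
A compact space is \emph{weird} iff it has perfect subsets, but none of them
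is totally disconnected.
\end{definition}

Under CH, weird spaces without convergent sequences were built by Fedorchuk,
Ivanov, and van Mill \cite{FIVM}. Hart and Kunen \cite{HK1} obtained from
$\diamondsuit$ a weird space which is HS and HL, and showed that under PFA no
weird space is HL. The main theorem of their sequel \cite{HK2} is that CH
yields a separable first countable weird continuum of weight $\aleph_1$. They
left open whether CH yields one which is HS and HL.

All these constructions use at least CH. For weirdness alone, no hypothesis is
needed:

\begin{theorem}\label{thm-zfc}
There is a separable weird continuum of weight $\cccc$.
\end{theorem}

First countability does need a hypothesis (Proposition \ref{prop-pfa}), but a
much weaker one than CH. Gregory trees are defined in Section \ref{sec-trees}.

\begin{theorem}\label{thm-first}
The following are equivalent:
\begin{itemize}
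\item[1.] There is a Gregory tree.
\item[2.] There is a separable first countable weird continuum of weight
$\cccc$ all of whose subcontinua are $G_\delta$ sets.
\item[3.] There is a weird space all of whose subcontinua are $G_\delta$ sets.
\end{itemize}
\end{theorem}

By Gregory \cite{GRY}, (1) follows from $2^{\aleph_0}<2^{\aleph_1}$, so the
theorem of \cite{HK2} is the case $\cccc=\aleph_1$. By Kunen and Raghavan
\cite{KR}, (1) is also consistent with Martin's Axiom and $\cccc$ arbitrarily
large. The weight cannot in general be lowered, since by
\cite[Proposition 5.3]{HK2} it is consistent with any cardinal arithmetic that
no weird space has weight below $\cccc$.

The question left open in \cite{HK2} has a negative answer:

\begin{theorem}\label{thm-ch}
If ZFC is consistent, then so is ZFC $+$ CH $+$ ``every first countable weird
space has an uncountable discrete subspace''.
\end{theorem}

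Compact HL spaces are first countable. So in this model no weird space is HL,
and the first countable weird spaces, which exist by CH, are never HS.

Theorems \ref{thm-zfc} and \ref{thm-first} are proved in Section
\ref{sec-weird}. As in \cite{HK1,HK2}, we take an inverse limit of
``$\sin(1/x)$'' curves, but we expand $\cccc$ points at each step, using
Fedorchuk's resolutions \cite{FED}. Resolutions which respect subcontinua, as
ours do, are also used by Krzempek \cite{KRZ}.

Theorem \ref{thm-ch} is proved in Sections \ref{sec-large}--\ref{sec-iter}.
The forcing of \cite{HK2} destroys a weird space by adding a branch through
its subcontinua, but under CH some of these branches must be missing. We add
instead a tree of perfect sets with countable levels, much as Moore \cite{MOO}
uniformizes colorings on a subtree. Our conditions contain promises, a device
due to Shelah \cite{SH}. The use of maximal filters of closed sets to keep
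promises comes from Eisworth and Nyikos \cite{EN}, whose iteration theorem we
apply. The new difficulty is to follow many branches at once while keeping
them apart; Section \ref{sec-large} provides the tool for this.

\section{Cantor Trees}\label{sec-trees}

A \emph{Cantor tree of sets} is a family $\{c_\sigma:\sigma\in2^{<\omega}\}$ of
nonempty closed sets such that $c_{\sigma\cat0}$ and $c_{\sigma\cat1}$ are
always disjoint subsets of $c_\sigma$. For $f\in2^\omega$, let
$c_f=\bigcap_k c_{f\res k}$.

Recall that a compact space is non-scattered iff it maps onto $[0,1]$. A
minimal closed set which maps onto $[0,1]$ is then separable and perfect.

\begin{lemma}\label{lem-live}
For every Cantor tree of sets in a weird space, there are infinitely many $f$
such that $c_f$ includes a separable perfect set.
\end{lemma}
\begin{proof}
The compact set $\bigcup_f c_f$ maps onto $2^\omega$, with fibers $c_f$. So it
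is not scattered, and it includes a nondegenerate continuum. This continuum
lies in one $c_f$, which is therefore not scattered. Apply this to infinitely
many disjoint subtrees.
\end{proof}

\begin{definition}
Let $T\subseteq\lambda\lw$ be nonempty and closed under initial segments. A
\emph{Cantor tree in} $T$ is a family
$\{t_\sigma:\sigma\in2^{<\omega}\}\subseteq T$ such that $t_{\sigma\cat0}$ and
$t_{\sigma\cat1}$ are always incomparable extensions of $t_\sigma$. $T$ has the
\emph{Cantor tree property (CTP)} iff each such family has
$\bigcup_k t_{f\res k}\in T$ for some $f$. A \emph{Gregory tree} is a
$T\subseteq\cccc\lw$ with the CTP, with no uncountable chains, and in which
every node has two incomparable extensions. A tree $T\subseteq[0,1]\lw$ is
\emph{full} iff it has the CTP and $t\cat r\in T$ for all $t\in T$ and
$r\in[0,1]$.
\end{definition}

Passing to subtrees, one sees that the set of $f$ given by the CTP meets every
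perfect subset of $2^\omega$, and hence has size $\cccc$. The next proof is
modeled on that of \cite[Lemma 3.13]{HK2}.

\begin{lemma}\label{lem-full}
If there is a Gregory tree, then there is a full tree with no uncountable
chains.
\end{lemma}
\begin{proof}
Let $S$ be a Gregory tree. Each node of $S$ has $\cccc$ pairwise incomparable
extensions, by the preceding remark. Define $T$ and $F:T\to S$ recursively,
starting with $F(\emptyset)=\emptyset$. Given $t\in T$, put all $t\cat r$ into
$T$, and let the $F(t\cat r)$ be pairwise incomparable extensions of $F(t)$.
If $t$ has limit length and its proper initial segments are in $T$, put $t$
into $T$ iff $\bigcup_{\xi<\lh(t)}F(t\res\xi)\in S$, and let $F(t)$ be this
union. Then $F$ is strictly increasing and preserves incomparability. So $T$
inherits from $S$ both the CTP and the absence of uncountable chains.
\end{proof}

\section{A Weird Space}\label{sec-weird}

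Fix a full tree $T$, with levels $T_\alpha$. For $\alpha\le\omega_1$, let
$X_\alpha$ be the set of all $x\in[0,1]^{\le\alpha}$ such that every proper
initial segment of $x$ is in $T$, and either $\lh(x)=\alpha$ or $x\notin T$.
For $\alpha\le\beta$, define $\pi^\beta_\alpha:X_\beta\to X_\alpha$ by
$\pi^\beta_\alpha(x)=x\res\alpha$. The fiber of $\pi^{\alpha+1}_\alpha$ over
$t\in T_\alpha$ is $I_t=\{t\cat r:r\in[0,1]\}$, and its other fibers are
points. For limit $\beta$, the set $X_\beta$ is the inverse limit of the
earlier $X_\alpha$.

We choose topologies, along with functions $d_t$ and $\varphi_t$ for
$t\in T_\alpha$, so that:
\begin{itemize}
\item[R1.] $X_\alpha$ is a continuum, and is first countable if
$\alpha<\omega_1$. At limits it has the inverse limit topology.
\item[R2.] $d_t\in C(X_\alpha,[0,1])$ vanishes exactly at $t$, and
$\varphi_t\in C((0,1],[0,1])$ maps each interval $(0,\varepsilon)$ onto
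$[0,1]$.
\item[R3.] The topology of $X_{\alpha+1}$ is generated by
$\pi^{\alpha+1}_\alpha$ and the functions $g_t$ for $t\in T_\alpha$, where
$g_t(t\cat r)=r$, and $g_t(x)=\varphi_t(d_t(x\res\alpha))$ for $x\notin I_t$.
\item[R4.] If $P\subseteq X_\alpha$ is closed and separable and
$|P\cap T_\alpha|=\cccc$, then there are $t\in P\cap T_\alpha$ and
$v_k\in P\setminus\{t\}$ such that $v_k\to t$ and the sequence
$\langle\varphi_t(d_t(v_k)):k<\omega\rangle$ clusters at every point of
$[0,1]$.
\end{itemize}

\begin{lemma}
Requirements {\rm(R1--R4)} can be satisfied.
\end{lemma}
\begin{proof}
$X_0$ is a point, and (R1) is preserved at limits. Given $X_\alpha$, first
countability provides the $d_t$. Since $|X_\alpha|\le\cccc$, there are at most
$\cccc$ sets $P$ as in (R4), and each has only countably many isolated points.
So we may assign to them distinct points $t\in P\cap T_\alpha$, with $t$ not
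isolated in $P$. Choose $v_k\to t$ in $P$ with $d_t(v_k)$ strictly decreasing.
Let $\varphi_t$ be piecewise linear, taking at the points $d_t(v_k)$ every
rational value in $[0,1]$ infinitely often. For the unassigned $t$, take any
$\varphi_t$ as in (R2).

The maps in (R3) identify $X_{\alpha+1}$ with the set of all
$(x,\langle r_t\rangle_t)\in X_\alpha\times[0,1]^{T_\alpha}$ such that
$r_t=\varphi_t(d_t(x))$ whenever $t\ne x$. This set is closed, so
$X_{\alpha+1}$ is compact. Each $I_t$ is an arc, with coordinate $g_t$. Thus
$\pi^{\alpha+1}_\alpha$ has connected fibers, and $X_{\alpha+1}$ is connected.
The fibers are $G_\delta$ sets, so the points of $X_{\alpha+1}$ are too.
\end{proof}

\begin{lemma}\label{lem-atomic}
Let $\alpha\le\beta\le\omega_1$, and let $C\subseteq X_\alpha$ be a
nondegenerate continuum. Then $(\pi^\beta_\alpha)^{-1}(C)$ is a continuum, and
it is included in every closed $H\subseteq X_\beta$ such that
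$C\subseteq\pi^\beta_\alpha(H)$.
\end{lemma}
\begin{proof}
Induct on $\beta$. Limit steps follow by compactness, and the successor step
reduces to the case $\beta=\alpha+1$. Here the preimage is connected because
the fibers are, and we need only show that $I_t\subseteq H$ for
$t\in C\cap T_\alpha$. Fix $r\in[0,1]$. Since $d_t(C)$ is a nondegenerate
interval containing $0$, there are $x_k\in H\setminus I_t$ with
$d_t(x_k\res\alpha)\to0$ and $g_t(x_k)=r$. Their only possible cluster point is
$t\cat r$.
\end{proof}

Let $X=X_{\omega_1}$ and $\pi_\alpha=\pi^{\omega_1}_\alpha$.

\begin{lemma}\label{lem-weird}
$X$ is a separable weird continuum of weight $\cccc$.
\end{lemma}
\begin{proof}
Since $X_1$ is an arc, Lemma \ref{lem-atomic} shows that a set is dense in $X$
if its projection is dense in $X_1$. So $X$ is separable. The functions $g_t$
embed $X$ into $[0,1]^T$, so its weight is at most $\cccc$. Its image $X_2$ has
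weight $\cccc$, because for $t\in T_1$, the only map in (R3) which separates
points of $I_t$ is $g_t$.

Let $H\subseteq X$ be perfect, and put $H_\alpha=\pi_\alpha(H)$. Some
continuous function on $X$ maps $H$ onto $[0,1]$, and it factors through a
countable stage. So there is a least $\alpha<\omega_1$ with $H_\alpha$
uncountable. We claim that $H_\alpha$ includes a set $P$ as in (R4).

If $\alpha$ is a successor, then $H_\alpha\cap I_t$ is uncountable for some
$t$, and this set works. If $\alpha$ is a limit, then $H_\alpha$ is an inverse
limit of countably many countable compacta, so it is metrizable. Call a node
of length less than $\alpha$ \emph{rich} iff uncountably many points of
$H_\alpha$ extend it. Since $\bigcup_{\xi<\alpha}H_\xi$ is countable, all but
countably many points of $H_\alpha$ have length $\alpha$ and have only rich
proper initial segments. Hence there is a Cantor tree of rich nodes whose
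lengths tend to $\alpha$. The unions of its branches lie in $H_\alpha$, and
$\cccc$ of them lie in $T$. So $P=H_\alpha$ works.

Take $t$ and $v_k$ as in (R4). Points of $H_{\alpha+1}$ over the $v_k$ cluster
at every point of $I_t$, so $I_t\subseteq H_{\alpha+1}$. By Lemma
\ref{lem-atomic}, $H$ includes the nondegenerate continuum
$\pi_{\alpha+1}^{-1}(I_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-zfc}]
Apply Lemma \ref{lem-weird} with $T=[0,1]\lw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-first}]
$(1)\to(2)$: Build $X$ from the tree of Lemma \ref{lem-full}. Every $x\in X$
then has countable length $\alpha$, and $\{x\}=\pi_\alpha^{-1}\{x\}$ is a
$G_\delta$. If $C\subseteq X$ is a nondegenerate continuum, take the least
$\alpha$ with $\pi_\alpha(C)$ nondegenerate. Then $\alpha$ is a successor and
$\pi_\alpha(C)$ is a subarc of some $I_t$, so it is a $G_\delta$ in $X_\alpha$.
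By Lemma \ref{lem-atomic}, $C$ is its preimage.

$(2)\to(3)$ is trivial. For $(3)\to(1)$ we argue as \cite[Lemma 5.7]{HK1} does
for HL spaces. Define $T\subseteq2\lw$ and nondegenerate continua $C_t$ for
$t\in T$, starting with any $C_\emptyset$. Let $C_{t\cat0}$ and $C_{t\cat1}$ be
disjoint subcontinua of $C_t$. At limits, put $t$ into $T$ iff its proper
initial segments are in $T$ and $C_t=\bigcap_{\xi<\lh(t)}C_{t\res\xi}$ is
nondegenerate. By Lemma \ref{lem-live}, $T$ has the CTP. An uncountable chain
would give a strictly decreasing $\omega_1$-sequence of continua. Its
intersection would be a continuum which, by compactness, is not a $G_\delta$.
\end{proof}

\section{Large Sets}\label{sec-large}

From now on, $X$ denotes an arbitrary first countable weird space; so
$|X|=\cccc$ by Arhangel'ski\u\i's theorem. Let $\KKK$ be the set of separable
perfect subsets of $X$, ordered by inclusion. If an open set $U$ meets
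$b\in\KKK$, then we can shrink $b$ to a member of $\KKK$ inside $U$. A tuple
$\bar b\in\KKK^n$ will also denote the box $\prod_i b_i\subseteq X^n$.

\begin{lemma}\label{lem-fusion}
Let $\SSS\subseteq\KKK$ be countable, with each member including two disjoint
members. Let $\DD$ be a countable family of dense subsets of finite powers of
$\SSS$. Then there are Cantor trees $\{c^b_\sigma\}\subseteq\SSS$ below $b$, for
$b\in\SSS$, such that whenever the pairs $(b_i,f_i)$ for $i<n$ are distinct and
$D\in\DD$ is dense in $\SSS^n$, some $\langle c^{b_i}_{f_i\res k}:i<n\rangle$
lies below a member of $D$. Consequently, each $\bar b\in\SSS^n$ has an
extension in $\KKK^n$ which lies below a member of every such $D$.
\end{lemma}
\begin{proof}
List $\SSS$ and $\DD$ in type $\omega$. At stage $k$, build the first $k$ trees
up to level $k$. Then shrink the finitely many sets on this level so that all
tuples from distinct positions lie below members of the first $k$ sets in
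$\DD$ of the appropriate dimension. For the last assertion, use Lemma
\ref{lem-live}.
\end{proof}

In particular, $\KKK^n$ adds no $\omega$-sequences of ground model objects. In
forcing extensions, $X$ keeps its points, and its old open sets form a base.
After forcing with $\KKK^n$, the finite powers of $X$ are still first
countable and sequentially compact.

A \emph{model} is a countable elementary submodel of a large $H(\theta)$
containing $X$ and the objects defined from it. A \emph{tower} is a continuous
increasing sequence $\langle N_\xi:\xi<\beta\rangle$ of models, with
$0<\beta<\omega_1$ and $\langle N_\eta:\eta\le\xi\rangle\in N_{\xi+1}$. Call
$\bar s\in\KKK^n$ \emph{generic over} $N$ iff it lies below a member of
$D\cap N$ for each dense $D\subseteq\KKK^n$ in $N$. The sets
$t_i=\{b\in\KKK\cap N:s_i\subseteq b\}$ are then mutually generic filters over
$N$. Generic extensions of a model are formed using its transitive collapse.

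We shall use the following reflection. Suppose that $\bar s$ is generic over
$N$ and that $\NN\in N$ is a tower. The tuples whose entries are inside or
disjoint from each member of $\KKK\cap\bigcup\NN$ are dense, so:
\begin{equation}\tag{$*$}
\text{some $\bar s'\ge\bar s$ in $N$ lies below the same members of
$\textstyle\KKK^n\cap\bigcup\NN$ as $\bar s$.}
\end{equation}

\begin{lemma}\label{lem-tower}
If $\bar s$ is generic over all members of a tower
$\langle N_\xi:\xi<\beta\rangle$ and $b\in\KKK\cap N_0$, then so is
$\bar s\cat c$ for some $c\le b$.
\end{lemma}
\begin{proof}
Induct on $\beta$. If $\beta=1$, apply Lemma \ref{lem-fusion} to
$\SSS=\KKK\cap N_0$ and the sets
$\{c\in\SSS:\bar a\cat c\in D\text{ for some }\bar a\ge\bar s\text{ in }N_0\}$,
where $D\in N_0$ is dense in $\KKK^{n+1}$. By $(*)$ and elementarity, a $c$
which works for a segment of the tower ending in $N_\xi$ can be found in
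$N_{\xi+1}$. This and continuity handle successor $\beta$. For limit $\beta$,
take $\xi_k\nearrow\beta$. Apply the inductive hypothesis to the segments
$(\xi_k,\xi_{k+1}]$ to build a Cantor tree below $b$ such that, for
$\sigma\in2^k$, $c_\sigma\in N_{\xi_k+1}$ and $\bar s\cat c_\sigma$ is generic
over $N_\xi$ for all $\xi\le\xi_k$. Then use Lemma \ref{lem-live}.
\end{proof}

\begin{definition}
Let $Y_n=X^n\times X^n$, and let $\dot O$ be a $\KKK^n$-name for an open subset
of $Y_n$. An \emph{$m$-clique for $\dot O$ below $\bar a$} is a sequence
$\bar c_1,\dots,\bar c_m\le\bar a$ such that
\[
\bar c_j\Vdash\bar c_i\times\bar c_l\subseteq\dot O
\qquad\text{whenever } i<j<l .
\]
In an extension $V[G]$ by $\KKK^n$, an open subset of $Y_n$ is \emph{small} iff
it has such a name with no $m$-clique below $\bar a$, for some $m$ and some
$\bar a\in G$. A closed subset of $Y_n$ is \emph{large} iff no small open set
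includes it.
\end{definition}

Shrinking the members of a clique leaves a clique. Large sets are nonempty,
and $Y_n$ is large.

\begin{lemma}\label{lem-ramsey}
The union of two small open sets is small. Hence, if $A$ is large and $O$ is
small, then $A\setminus O$ is large.
\end{lemma}
\begin{proof}
Take a long clique for $\dot O_0\cup\dot O_1$, and treat the triples $i<j<l$ in
turn. Pick a point of $\bar c_i\times\bar c_l$, and extend $\bar c_j$ to force
some neighborhood of it into a particular $\dot O_\nu$. Then shrink
$\bar c_i\times\bar c_l$ into this neighborhood. Ramsey's theorem for triples
now gives an $m$-clique for $\dot O_0$ or for $\dot O_1$.
\end{proof}

Largeness survives further forcing with powers of $\KKK$, in the following
sense.

\begin{lemma}\label{lem-persist}
Suppose that $\bar a\in\KKK^n$ forces $\dot A$ to be a large closed set. Let
$\dot O$ be a $\KKK^n\times\KKK^r$-name for an open subset of $Y_n$, and let
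$(\bar a,\rho_0)\Vdash\dot A\subseteq\dot O$. Then for each $m$ there are
$\rho\le\rho_0$ and $\bar c_1,\dots,\bar c_m\le\bar a$ such that
$(\bar c_j,\rho)\Vdash\bar c_i\times\bar c_l\subseteq\dot O$ whenever $i<j<l$.
\end{lemma}
\begin{proof}
Suppose not, and work in an extension $V[G]$ by $\KKK^n$ with $\bar a\in G$.
For $\rho\le\rho_0$, let $F_\rho$ be the closure of
$\{z\in Y_n:\rho\nVdash z\in\dot O\}$. By our supposition, $Y_n\setminus F_\rho$
is small. So $A$ meets every finite intersection of the $F_\rho$.

Take a countable elementary submodel $N$ containing these objects. Choose
$z_k\in A\cap N$ so that, for each $\rho\le\rho_0$ in $N$, almost all $z_k$ lie
in $F_\rho$. Let $z\in A$ be a cluster point of the $z_k$. Consider an open
$U\ni z$ and a $\rho\le\rho_0$ in $N$. Some $z_k$ lies in $U\cap F_\rho$. By
first countability and elementarity, there are $z'\in U\cap N$ and
$\rho'\le\rho$ in $N$ with $\rho'\Vdash z'\notin\dot O$. Thus the conditions
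forcing $U\not\subseteq\dot O$ are dense below $\rho_0$ in $\KKK^r\cap N$.

Let $U$ range over a countable base at $z$. The resulting countable family of
countable dense sets lies in $V$. By Lemma \ref{lem-fusion}, some
$\rho\le\rho_0$ lies below a member of each. Then $\rho\Vdash z\notin\dot O$,
although $z\in A$.
\end{proof}

\begin{lemma}\label{lem-product}
Let $G\times H$ be generic for $\KKK^n\times\KKK^r$. If $A\subseteq Y_n$ is large
in $V[G]$ and $B\subseteq Y_r$ is large in $V[H]$, then $A\times B$, viewed as a
subset of $Y_{n+r}$, is large in $V[G\times H]$.
\end{lemma}
\begin{proof}
Let $\bar a$ and $\bar b$ force that $\dot A$ and $\dot B$ are large, and let
$(\bar a,\bar b)\Vdash\dot A\times\dot B\subseteq\dot O$, with $\dot O$ open. We
find an $m$-clique for $\dot O$ below $(\bar a,\bar b)$. We use twice the fact
that projections along a countably compact factor onto a first countable space
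are closed maps.

The set $\{z:\{z\}\times B\subseteq O\}$ is open and includes $A$. Lemma
\ref{lem-persist} gives $\bar b'\le\bar b$ and
$\bar c_1,\dots,\bar c_m\le\bar a$ such that
$(\bar c_j,\bar b')\Vdash\bar c_i\times\bar c_l\times\dot B\subseteq\dot O$ for
$i<j<l$. Now force with $\KKK^r\times(\KKK^n)^m$ below
$(\bar b',\bar c_1,\dots,\bar c_m)$, obtaining $H,G_1,\dots,G_m$. The set
\[
\{z\in Y_r:\ \bar c_i\times\bar c_l\times\{z\}\subseteq\dot O[G_j\times H]
\text{ for all } i<j<l\}
\]
is open and includes $B$. Lemma \ref{lem-persist} gives
$\bar c'_j\le\bar c_j$ and $\bar d_j\le\bar b'$ such that
$(\bar c'_j,\bar d_j)\Vdash
\bar c_i\times\bar c_l\times\bar d_i\times\bar d_l\subseteq\dot O$ for $i<j<l$.
So the $(\bar c'_j,\bar d_j)$ form a clique.
\end{proof}

In the next lemma, and later, $\omega$ is partitioned into consecutive finite
intervals $J_0,J_1,\dots$, called \emph{blocks}, and
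$n_j=J_0\cup\dots\cup J_j$. We identify a block with its size when convenient.

\begin{lemma}\label{lem-guide}
Let $M$ be a model and let $\bar t=\langle t_i:i<\omega\rangle$ be filters on
$\KKK\cap M$, any finitely many of which are mutually generic over $M$. Let
$A_j$ be a large closed set in $M[\bar t\res J_j]$. Then there are points
$z^k=(\bar x^k,\bar y^k)\in Y_{n_k}\cap M$ such that:
\begin{itemize}
\item[1.] $z^k\res J_j\in A_j$ for $k\ge j$.
\item[2.] If an open set $O\subseteq Y_{n_j}$ of $M[\bar t\res n_j]$ contains
$z^k\res n_j$ for infinitely many $k$, then $O$ includes a large closed set of
$M[\bar t\res n_j]$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\FF_j$ be maximal among the families of large closed sets of
$M[\bar t\res n_j]$ which are closed under finite intersections. Require that
$A_0\in\FF_0$, and that $A\times A_{j+1}\in\FF_{j+1}$ for all $A\in\FF_j$; this is
possible by Lemma \ref{lem-product}. Each $\FF_j$ is countable. So we can
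choose the $z^k$ to satisfy (1) and so that, for each $A\in\FF_j$, almost all
$z^k\res n_j$ lie in $A$.

Given $O$ as in (2), its complement is not in $\FF_j$. By maximality, there are
$A\in\FF_j$ and a small open $O'$ with $A\setminus O\subseteq O'$. Then
$A\setminus O'$ is a large closed subset of $O$.
\end{proof}

\section{A Totally Proper Order}\label{sec-order}

A poset is \emph{totally proper} iff it is proper and adds no reals. Fix a base
$\BB$ for $X$, of size $\cccc$, which is closed under finite unions and
contains $\emptyset$, $X$, and the complements of the members of $\KKK$.

\begin{definition}
Let $\emptyset\ne I\subseteq n$, and work in an extension by $\KKK^n$. For
$\WW\subseteq\BB^I$ and $\bar V\in\BB^I$, define the open set
\[
O(\bar V,\WW)=\{(\bar x,\bar y)\in Y_n:\
\exists\bar V'\in\WW\ \forall i\in I\ [V_i\cup\{x_i,y_i\}\subseteq V'_i]\}.
\]
Let $\WW'$ be the set of all $\bar V\in\WW$ such that $O(\bar V,\WW)$ includes a
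large closed set.

In the ground model, a \emph{promise} is a triple $w=(n,I,\dot\WW)$, where
$\dot\WW$ is a nice $\KKK^n$-name for a subset of $\BB^I$ and
$\Vdash\dot\WW'=\dot\WW$. The indices in $I$ are \emph{active}. A \emph{state} of
$w$ is a pair $(\bar b,\bar V)$ such that $\bar b\Vdash\bar V\in\dot\WW$.
\end{definition}

\begin{definition}
For a family $L$ of subsets of $X$, let $E(L,b)$ be the closure of
$\bigcup(L\setminus\{b\})$. A \emph{pattern} is a countable family $L$ of
singletons and members of $\KKK$ such that $b\cap E(L,b)=\emptyset$ for all
$b\in L$. A pattern $L'$ \emph{refines} $L$ iff each member of $L'$ is included
in a member of $L$, and each singleton in $L$ belongs to $L'$.

A state $(\bar b,\bar V)$ \emph{holds} in $L$ iff the $b_i$, for active $i$, are
distinct members of $L$ with $E(L,b_i)\subseteq V_i$. We say that it
\emph{uses} these $b_i$. $L$ \emph{keeps} $w$ iff infinitely many states of $w$
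hold in $L$, no two of them using the same set.

$\QQQ=\QQQ_X$ consists of all $p=(L_p,\Phi_p)$ such that $L_p$ is a pattern and
$\Phi_p$ is a nonempty countable set of promises kept by $L_p$. Let $q\le p$
iff $L_q$ refines $L_p$ and $\Phi_q\supseteq\Phi_p$.
\end{definition}

Note that $|\QQQ|\le2^\cccc$. If finitely many members of $L\cap\KKK$ are replaced
by patterns inside them, the result is a pattern which refines $L$ and keeps
every promise that $L$ does.

\begin{lemma}\label{lem-add}
Let $L$ be a pattern and $(\bar b,\bar V)$ a state of $w$. Suppose that, for
active $i$, there are distinct $a_i\in L$ with $b_i\subseteq a_i$ and
$E(L,a_i)\subseteq V_i$. Then some refinement of $L$ keeps $w$, as well as all
promises kept by $L$.
\end{lemma}
\begin{proof}
We first \emph{split} the state. That is, we find states $(\bar b',\bar V')$
and $(\bar b'',\bar V'')$ with $\bar b',\bar b''\le\bar b$ such that, for active
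$i$,
\[
b'_i\cap b''_i=\emptyset,\qquad V_i\cup b''_i\subseteq V'_i,\qquad
V_i\cup b'_i\subseteq V''_i .
\]
Since $w$ is a promise, $O(\bar V,\dot\WW)$ has a $4$-clique below $\bar b$.
Shrink $\bar c_2$ and $\bar c_3$ to be disjoint in each coordinate. Pick a point
of $\bar c_1\times\bar c_3$, and extend $\bar c_2$ to decide a witness $\bar V'$
that it lies in $O(\bar V,\dot\WW)$. Shrink the active coordinates of
$\bar c_3$ into $\bar V'$. Next use a point of $\bar c_2\times\bar c_4$ in the same
way, extending $\bar c_3$ to decide $\bar V''$ and shrinking $\bar c_2$ into
$\bar V''$. Let $\bar b'=\bar c_2$ and $\bar b''=\bar c_3$.

Now split $\omega$ times, each time setting aside the first state as
$(\bar b^k,\bar V^k)$ and continuing with the second. For active $i$, the
closure of $\bigcup_{l\ne k}b^l_i$ misses $b^k_i$ and is included in $V^k_i$.
Replace each $a_i$ by $\{b^k_i:k<\omega\}$. All the states
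$(\bar b^k,\bar V^k)$ hold in the result.
\end{proof}

Applying this to a one-element pattern, with $n=1$ and
$\WW=\{\langle X\rangle\}$, shows that $\QQQ\ne\emptyset$.

\begin{lemma}\label{lem-discrete}
If $\QQQ$ is totally proper, then it adds an uncountable discrete subspace to
$X$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of all $x$ such that $\{x\}\in L_p$ for some $p$ in the
generic filter. For such $x$ and $p$, we have
$Z\setminus\{x\}\subseteq E(L_p,\{x\})$, so $Z$ is discrete. Any condition can be
extended by replacing one of its perfect sets by a singleton outside a given
countable set. Since no countable subsets of $X$ are added, $Z$ is uncountable.
\end{proof}

Fix a model $M$. We build generic sequences while protecting finitely many
branches at a time.

\begin{definition}
A \emph{track} is a pair $(t,u)$, where $t$ is a filter on $\KKK\cap M$ and
$u\subseteq\BB\cap M$ contains $\emptyset$ and is closed under finite unions.
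Given tracks $(t_i,u_i)$ for $i$ in a finite set $I$, say that
$p\in\QQQ\cap M$ \emph{carries} $I$ iff there are distinct sets
$p(i)\in L_p\cap t_i$ for $i\in I$. Write $q\le_Ip$ iff $q\le p$, both carry $I$,
and for each $i\in I$ there is a $U\in u_i$ with
\[
E(L_q,q(i))\subseteq E(L_p,p(i))\cup U .
\]
For an open set $U$, let $u(U)=\{V\in\BB\cap M:V\subseteq U\}$.
\end{definition}

The sets $p(i)$ are unique, and $\le_I$ is transitive. By first countability,
$\bigcup u(U)$ contains every point of $U\cap M$.

\begin{lemma}\label{lem-step}
In the situation of Lemma \ref{lem-guide}, let $I\subseteq\omega$ be finite and
let $(t_i,u_i)$ be tracks for $i\in I$. Assume that, for infinitely many $k$, we
have $x^k_i,y^k_i\in\bigcup u_i$ for all $i\in I$. If $p$ carries $I$ and
$D\in M$ is dense in $\QQQ$, then there is a $q\le_Ip$ in $D\cap M$.
\end{lemma}
\begin{proof}
Suppose not. Then $I\ne\emptyset$. Fix $n=n_j\supseteq I$. In an extension by a
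$\KKK^n$-generic $G=\prod_iG_i$, let $\WW_0$ be the set of all $\bar V\in\BB^I$ for
which there is no $q\le p$ in $D$ having sets $d_i\in L_q\cap G_i$ with
$E(L_q,d_i)\subseteq V_i$ for all $i\in I$. Let $\WW_{\alpha+1}=\WW_\alpha'$, and
take intersections at limits. Let $\dot\WW\in M$ name the eventual value of this
sequence. Then $w=(n,I,\dot\WW)$ is a promise.

Let $\VV$ be the set of all tuples
$\langle(X\setminus p(i))\cup U_i:i\in I\rangle$ with $U_i\in u_i$. We show by
induction on the ordinals $\alpha$ of $M$ that $\VV\subseteq\WW_\alpha$, where
$\WW_\alpha$ is computed in $M[\bar t\res n]$.

Suppose that $q\in M$ and $d_i\in t_i$ witness that such a tuple is not in
$\WW_0$. Then $d_i\subseteq p(i)$, so
$E(L_q,d_i)\subseteq E(L_p,p(i))\cup p(i)$. Hence
$E(L_q,d_i)\subseteq E(L_p,p(i))\cup U_i$, and $q\le_Ip$, contrary to our
supposition. Limit steps are trivial. If $\VV\subseteq\WW_\alpha$ and
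$\bar V\in\VV$, then $O(\bar V,\WW_\alpha)$ contains $z^k\res n$ for infinitely
many $k$, because the $u_i$ are closed under unions. By Lemma
\ref{lem-guide}(2), $\bar V\in\WW_{\alpha+1}$.

It follows that $w$ has a state $(\bar b,\bar V)$ with $b_i\subseteq p(i)$ and
$V_i=X\setminus p(i)$ for $i\in I$. By Lemma \ref{lem-add} and the density of
$D$, there is a $q\le p$ in $D$ with $w\in\Phi_q$. Let $(\bar d,\bar W)$ be a
state of $w$ which holds in $L_q$. Then $\bar d$ forces $\bar W\in\dot\WW_0$, and
it also forces that $q$ witnesses $\bar W\notin\dot\WW_0$.
\end{proof}

We turn to lower bounds. A \emph{task} is a triple $(w,\bar b,\bar V)$, where
$(\bar b,\bar V)$ is a state of the promise $w=(n,I,\dot\WW)$. For each task,
fix a name $\dot A$ which $\bar b$ forces to be a large closed subset of
$O(\bar V,\dot\WW)$. We make this choice by a function lying in all our models.

\begin{definition}
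A \emph{frame} over $M$ consists of a nonempty countable set of \emph{colors},
tracks $(t_i,u_i)$ for $i<\omega$, and blocks $J_0,J_1,\dots$. The blocks other
than $J_0$ correspond bijectively to the pairs (task in $M$, color). The block
of a task $(w,\bar b,\bar V)$ has the length of $\bar b$, and $b_i\in t_i$ for
each $i$ in it.

A \emph{run} is a sequence $\langle(p_m,I_m):m<\omega\rangle$, in which
$p_m\in\QQQ\cap M$ carries $I_m$ and $I_0\subseteq J_0$, built as follows. Given
$(p_m,I_m)$, first choose any $p_{m+1}\le_{I_m}p_m$; this is the \emph{free
step}. Then a bookkeeping device provides a promise $w\in\Phi_{p_{m+1}}$ and a
color. Choose in $M$ a state of $w$ which holds in $L_{p_{m+1}}$ and uses none of
the $p_{m+1}(i)$ for $i\in I_m$. The block of this task and color now
\emph{enters}: its active indices are added to $I_m$ to form $I_{m+1}$. The
bookkeeping provides each promise in $\bigcup_m\Phi_{p_m}$ infinitely often with
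each color.
\end{definition}

No block enters twice, since each $t_i$ contains at most one member of a given
pattern.

\begin{definition}
A \emph{cap} for a track $(t,u)$ is a pair $(s,U)$, with $s\in\KKK$ and $U$ open,
such that $s\subseteq\bigcap t$, $\bigcup u\subseteq U$, and
$s\cap\overline U=\emptyset$. The block of a task $(w,\bar b,\bar V)$ is
\emph{realized} iff there are a state $(\bar s,\bar V')$ of $w$ and open sets
$U_i$ such that, for active $i$, $(s_i,U_i)$ is a cap for $(t_i,u_i)$ and
$V_i\cup\overline{U_i}\subseteq V'_i$.
\end{definition}

\begin{lemma}\label{lem-realize}
Let $(w,\bar b,\bar V)$ be a task, with name $\dot A$. Suppose that
$\bar s\le\bar b$, each $s_i\subseteq\bigcap t_i$, and
$\bar s\Vdash(\bar x,\bar y)\in\dot A$. Then there are open sets
$U_i\supseteq\{x_i,y_i\}$, for active $i$, such that the block is realized when
$u_i=u(U_i)$.
\end{lemma}
\begin{proof}
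Extend $\bar s$ to get a state $(\bar s',\bar V')$ with
$V_i\cup\{x_i,y_i\}\subseteq V'_i$ and $x_i,y_i\notin s'_i$. Choose $U_i$ with
$\overline{U_i}\subseteq V'_i\setminus s'_i$.
\end{proof}

\begin{lemma}\label{lem-bound}
Fix a run, a set $K\subseteq\bigcup_mI_m$, and caps $(s_i,U_i)$ for $i\in K$.
Let $L$ consist of the $s_i$ for $i\in K$, together with all singletons from
the $L_{p_m}$. Then $L$ is a pattern refining each $L_{p_m}$, and
\begin{equation}\tag{$\dagger$}
E(L,s_i)\subseteq E(L_{p_m},p_m(i))\cup\overline{U_i}
\qquad\text{for } i\in K\cap I_m .
\end{equation}
If these caps include realizations of all the entering blocks of one color,
then $(L,\bigcup_m\Phi_{p_m})$ is a lower bound for the $p_m$.
\end{lemma}
\begin{proof}
We have $s_i\subseteq p_l(i)$ for all large $l$. So each member of $L$ is
included in a member of each $L_{p_m}$, and singletons remain isolated. Let
$i\in K\cap I_m$. For all large $l$, any given member of $L$ other than $s_i$
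lies in a member of $L_{p_l}$ other than $p_l(i)$. Since $p_l\le_{\{i\}}p_m$, it
is included in $E(L_{p_m},p_m(i))\cup U_i$. This proves $(\dagger)$. The right
side of $(\dagger)$ misses $s_i$, so $L$ is a pattern.

If a realized block enters with the state $(\bar b,\bar V)$, then $(\dagger)$
gives $E(L,s_i)\subseteq V_i\cup\overline{U_i}\subseteq V'_i$ for its active $i$.
So $(\bar s,\bar V')$ holds in $L$. For each promise, infinitely many blocks of
the given color enter, and they use disjoint subsets of $L$.
\end{proof}

To iterate without adding reals, we need a single run which has a lower bound
for many different embeddings of $M$. Fix Cantor trees as in Lemma
\ref{lem-fusion}, for $\SSS=\KKK\cap M$ and all the dense sets from $M$. Let
$\TT$ be the set of filters generated by their branches. Any finitely many
distinct members of $\TT$ are mutually generic over $M$.

\begin{definition}
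A \emph{candidate} assigns to each task $(w,\bar b,\bar V)$ in $M$ an infinite
list of tuples $\bar t$ from $\TT$, with $b_i\in t_i$ and with no filter repeated
in the list. It also assigns to each listed $\bar t$ finitely many
\emph{options} $\bar u$, each of which makes $(t_i,u_i)$ a track for active $i$.
We require that for every $(\bar x,\bar y)\in\dot A[\bar t]$, some option has
$x_i,y_i\in\bigcup u_i$ for all active $i$.

The candidate is \emph{true} for an elementary embedding $e:M\to H(\theta)$ iff
for each task, each listed $\bar t$, and each of its options, the image under
$e$ of the resulting block is realized.
\end{definition}

The notions of candidate, frame, and run depend only on the structure
$(M,\in)$ and the chosen trees. Truth depends on $e$.

\begin{lemma}\label{lem-candidate}
\begin{itemize}
\item[1.] For each $e$, some candidate is true.
\item[2.] Let $p\in\QQQ\cap M$, and let countably many colors be given, each
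labeled by a candidate. Then there is a frame in which each block $J_j$, for
$j\ge1$, consists of a tuple and an option listed for its task by the
candidate of its color. Moreover, this frame has a run which starts with $p$
and meets every dense set in $M$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Identify $M$ with its image. Given a task, use Lemma \ref{lem-live} to list
tuples $\bar t$ for which there are $s_i\in\KKK$ with $s_i\subseteq\bigcap t_i$.
Such an $\bar s$ forces every point of $\dot A[\bar t]$ into $\dot A$. It
therefore forces every point of the closure $Z$ of $\dot A[\bar t]$, taken in the
real $Y_n$, into $\dot A$. Lemma \ref{lem-realize} gives sets $U_i$ for each
point of $Z$. By compactness, finitely many of the open sets
$\{(\bar x,\bar y):x_i,y_i\in U_i\text{ for all active }i\}$ cover $Z$. Take the
corresponding tuples $\langle u(U_i)\rangle_i$ as options.

(2) Let $J_0$ consist of one filter from $\TT$, with $A_0=Y_1$. Choose listed
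tuples for the other blocks recursively, never repeating a filter. Let
$A_j=\dot A[\bar t\res J_j]$, where $\dot A$ is the name for the task of $J_j$,
and apply Lemma \ref{lem-guide}. By a diagonal argument, we may choose one
option for each block so that, along a single subsequence of the $z^k$, each
active $i$ eventually has $x^k_i,y^k_i\in\bigcup u_i$. Put $u_i=\{\emptyset\}$
for the remaining $i$. Start with $(p,\emptyset)$, and use Lemma \ref{lem-step}
at the free steps.
\end{proof}

\begin{corollary}\label{cor-tp}
$\QQQ$ is totally proper.
\end{corollary}
\begin{proof}
Use one color, labeled by a candidate true for the inclusion map. By Lemma
\ref{lem-bound}, the resulting $M$-generic sequence has a lower bound.
\end{proof}

\section{The Iteration}\label{sec-iter}

We first state the preservation theorems that we need.

\begin{definition}
A poset $\QQQ$ is \emph{weakly $<\omega_1$-proper} iff for every tower
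$\langle N_\xi:\xi<\beta\rangle$ and every $p\in\QQQ\cap N_0$, where
$\QQQ\in N_0$, some $q\le p$ forces that the set of $\xi$ for which
$N_\xi[\dot G]$ and $N_\xi$ have the same ordinals has order type $\beta$.

Let $\PPP$ be totally proper. A $\PPP$-name $\dot\QQQ$ is \emph{complete for}
$\PPP$ iff the following holds. Let $N\prec H(\theta)$ be countable and contain
$\PPP$, $\dot\QQQ$, and a name $\dot q$ for a condition. Let
$\bar G\subseteq\PPP\cap N$ be an $N$-generic filter with a lower bound. Then
there are a set $\CC$ and a name $\dot c$ for a member of $\CC$ such that, for
each countable $C\subseteq\CC$, there is an $N[\bar G]$-generic filter $H$
containing $\dot q$ for which every lower bound of $\bar G$ forces ``if
$\dot c\in C$, then $H$ has a lower bound''.
\end{definition}

\begin{theorem}[Eisworth and Nyikos {\cite[Theorem 4]{EN}}]\label{thm-en}
Let $\langle\PPP_\alpha,\dot\QQQ_\alpha\rangle$ be a countable support iteration.
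Assume that each $\dot\QQQ_\alpha$ is forced to be totally proper and weakly
$<\omega_1$-proper, and is complete for $\PPP_\alpha$. Then the limit is totally
proper.
\end{theorem}

Completeness is a form of Shelah's $\aleph_1$-completeness \cite[Chapter V]{SH},
and is more than the theorem requires. The published hypothesis, called the
iteration condition in \cite{DE}, fixes a second model $N_1$ containing $N$ and
$\bar G$, and asks only that $H$ be bounded in generic extensions of $N_1$. To
obtain it, take $\dot c\in N_1$ and let $C$ consist of the relevant values of
$\dot c$; these lie in $N_1$.

We also use Shelah's theorem \cite[VIII.2.4]{SH} that under CH, a countable
support iteration of length at most $\omega_2$ of proper posets with the
$\aleph_2$-p.i.c.\ has the $\aleph_2$-chain condition. As in \cite{ENS}, the
$\aleph_2$-p.i.c.\ follows from this statement: if $N,N'$ are models containing
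a fixed parameter, $h:N\to N'$ is an isomorphism fixing $N\cap N'$ pointwise,
and $p\in\QQQ\cap N$, then there is an $N$-generic sequence
$p=p_0\ge p_1\ge\cdots$ such that all the $p_m$ and $h(p_m)$ have a common lower
bound.

\begin{lemma}\label{lem-complete}
If $\PPP$ is totally proper and $\dot X$ names a first countable weird space,
then $\dot\QQQ_{\dot X}$ is complete for $\PPP$.
\end{lemma}
\begin{proof}
Let $M\in V$ be the transitive collapse of $N[\bar G]$. Whenever a generic $G$
contains a lower bound of $\bar G$, there is a natural elementary embedding $e$
of $M$ into the $H(\theta)$ of $V[G]$, with image $N[G]$. Cantor trees,
candidates, frames, and runs over $M$ are hereditarily countable, so they are
the same in $V$ and $V[G]$. Fix the Cantor trees in $V$. Let $\CC$ be the set of
candidates, and let $\dot c$ name one which is true for $e$ whenever $e$ is
defined. Given $C$, which we may assume is nonempty, apply Lemma
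\ref{lem-candidate}(2) with $C$ as the set of colors. Let $H$ be generated by
the run. If $\dot c[G]\in C$, then Lemma \ref{lem-bound} in $V[G]$ gives a lower
bound for the image of the run.
\end{proof}

\begin{lemma}\label{lem-pic}
Under CH, $\QQQ_X$ has the $\aleph_2$-p.i.c.
\end{lemma}
\begin{proof}
As the parameter, take $X$ together with a listing in type $\omega_1$ of its
points, the members of $\KKK$ and $\BB$, and the patterns. Then $h$ fixes all such
objects in $N$, although it may move promises. Apply Lemma \ref{lem-candidate}
over $N$ with two colors, one labeled by a candidate true for the inclusion
map and the other by a candidate true for $h$. Since $h$ does not change
tracks, the realizations for both colors provide caps for our frame. Let $L$ be
the pattern obtained from all these caps in Lemma \ref{lem-bound}. By
$(\dagger)$, the blocks of the first color show that $L$ keeps each
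$w\in\bigcup_m\Phi_{p_m}$, and those of the second show that it keeps each
$h(w)$. So $L$, with all these promises, is a common lower bound.
\end{proof}

Weak properness is proved by induction, with the following hypothesis.

\begin{lemma}\label{lem-weak}
Let $\langle N_\xi:\xi<\omega^\gamma\rangle$ be a tower, and let $\bar s\in\KKK^n$
be generic over all its members. Suppose that $\bar s$ forces $\dot A\in N_0$ to
be a large closed set. Then there is a point $(\bar x,\bar y)$, forced by
$\bar s$ into $\dot A$, with the following property.

Let $I\subseteq n$ and $p\in\QQQ\cap N_0$. For $i\in I$, let the $b_i\supseteq s_i$
be distinct members of $L_p$, let $s'_i\le s_i$ omit $x_i$ and $y_i$, and let
$W_i$ be an open set containing $x_i$ and $y_i$. Then some $q\le p$ is
$(N_\xi,\QQQ)$-generic for a set of $\xi$ of order type $\omega^\gamma$, and
satisfies
\[
s'_i\in L_q\quad\text{and}\quad E(L_q,s'_i)\subseteq E(L_p,b_i)\cup W_i
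\qquad\text{for } i\in I .
\]
\end{lemma}
\begin{proof}
Induct on $\gamma$. Let $M=\bigcup_\xi N_\xi$. We build a frame over $M$ with one
color. Let $J_0=n$ and $\dot A_0=\dot A$. List the tasks in $M$, and let $J_j$ and
$\dot A_j$, for $j\ge1$, be the block and name for the $j$th task. We shall extend
$\bar s$ to an infinite sequence, with each initial segment generic over $M$ and
with $\bar s\res J_j$ below the condition of the $j$th task. Then let
$t_i=\{b\in\KKK\cap M:s_i\subseteq b\}$. We shall also choose
$z^k=(\bar x^k,\bar y^k)\in Y_{n_k}\cap M$ such that
$\bar s\res J_j\Vdash z^k\res J_j\in\dot A_j$ for $j\le k$.

If $\gamma=0$, use Lemma \ref{lem-tower} to extend $\bar s$, and Lemma
\ref{lem-guide} to get the $z^k$.

If $\gamma>0$, cut the tower into $\omega$ consecutive segments, whose lengths
are smaller powers of $\omega$, so that any infinitely many of them have total
length $\omega^\gamma$. Recursively choose later and later segments $\NN_k$,
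whose first models contain the first $k$ tasks. Along with these, use Lemma
\ref{lem-tower} to choose $\bar s\res J_k$ so that $\bar s\res n_k$ is generic over
all members of the tower from the start of $\NN_k$ on. By $(*)$, there is an
$\bar s^k\ge\bar s\res n_k$ in $M$ which lies below the same members of
$\bigcup\NN_k$ as $\bar s\res n_k$. By Lemma \ref{lem-product}, $\bar s^k$ forces
$\dot A_0\times\dots\times\dot A_k$ to be large. Apply the inductive hypothesis to
$\NN_k$, $\bar s^k$, and this product. By elementarity, the resulting point $z^k$
may be taken in $M$.

In either case, pass to a subsequence along which $x^k_i\to x_i$ and
$y^k_i\to y_i$ for every $i$. Since the $\dot A_j$ name closed sets,
$\bar s\res J_j$ forces $(\bar x,\bar y)\res J_j$ into $\dot A_j$. We show that
$(\bar x,\bar y)\res J_0$ is as required.

Let $I,p,b_i,s'_i,W_i$ be given. For $i\in I$, choose an open
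$U_i\supseteq\{x_i,y_i\}$ with $\overline{U_i}\subseteq W_i\setminus s'_i$. For the
active $i$ in the other blocks, choose $U_i$ by Lemma \ref{lem-realize}. Put
$u_i=u(U_i)$ for all these $i$, and $u_i=\{\emptyset\}$ otherwise. Now build a run
starting with $(p,I)$. If $\gamma=0$, use Lemma \ref{lem-step} at the free steps
to meet all dense sets in $M$.

If $\gamma>0$, take the free step from $(p_m,I_m)$ as follows. Choose a new $k$
in our subsequence, so large that $p_m$ lies in the first model of $\NN_k$,
$I_m\subseteq n_k$, and $x^k_i,y^k_i\in U_i$ for all $i\in I_m$. For these $i$ we
have $s^k_i\subseteq p_m(i)$. By genericity, there is a $d_i\in t_i$ below $s^k_i$
which omits $x^k_i$ and $y^k_i$. Also, some member of $u_i$ contains both points.
The property of $z^k$, applied inside $M$, gives a $p_{m+1}\le_{I_m}p_m$ with
$p_{m+1}(i)=d_i$. This condition is generic for a set of members of $\NN_k$ with
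the same order type as $\NN_k$.

Finally, apply Lemma \ref{lem-bound}, using the realizations of the entering
blocks and the caps $(s'_i,U_i)$ for $i\in I$. The resulting lower bound $q$ is
generic for a set of models of order type $\omega^\gamma$, and $(\dagger)$ gives
the required inclusions.
\end{proof}

\begin{corollary}\label{cor-weak}
$\QQQ_X$ is weakly $<\omega_1$-proper.
\end{corollary}
\begin{proof}
For towers of length $\omega^\gamma$, apply Lemma \ref{lem-weak} with $n=1$,
$A=Y_1$, $I=\emptyset$, and an $\bar s$ given by Lemma \ref{lem-tower}. For other
lengths, treat the finitely many segments given by the Cantor normal form in
turn. After each, choose the condition obtained inside the first model which
contains the segments already treated. If this passes over a model at a limit
position, then the condition is already generic for that model, by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ch}]
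Start with GCH. Iterate $\omega_2$ times with countable supports. Each iterand
is either trivial or $\QQQ_X$ (with a top element added) for a first countable
weird space $X$ on the set $\omega_1$. By Theorem \ref{thm-en}, Corollaries
\ref{cor-tp} and \ref{cor-weak}, and Lemma \ref{lem-complete}, it follows
inductively that no reals are added. So CH holds at every stage. By Lemma
\ref{lem-pic}, the iteration has the $\aleph_2$-chain condition. The iterands
have size at most $2^{\aleph_1}$, so $2^{\aleph_1}=\aleph_2$ throughout, and every
subset of $\omega_1$ appears at an intermediate stage. A first countable space on
$\omega_1$ is coded by such a subset, by listing a countable base at each point.
By the usual bookkeeping, we consider each code at cofinally many stages, and
force with $\QQQ_X$ whenever it codes a weird space $X$.

Let $X$ be first countable and weird in the final model. Since $|X|=\aleph_1$,
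we may assume that it has such a code. In each intermediate model containing
the code, $X$ is compact and first countable. It is not scattered there, since
it has a countable subset without isolated points, and no reals were added. A
totally disconnected perfect subset in that model would be zero-dimensional,
and so would remain perfect and totally disconnected in the final model. Hence
$X$ is weird in these intermediate models, and at some stage we forced with
$\QQQ_X$. By Lemma \ref{lem-discrete}, this added an uncountable discrete
subspace, which remains uncountable and discrete.
\end{proof}

\section{Remarks and Questions}

First countability cannot be added to Theorem \ref{thm-zfc}. This follows by
combining the idea of \cite[Theorem 1.5]{HK2} with a forcing of Balogh
\cite{BAL} (see also \cite{EN}): for every regular, first countable, countably
compact, non-compact space, some proper poset adds to it a subspace
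homeomorphic to $\omega_1$.

\begin{proposition}\label{prop-pfa}
Under PFA, no weird space is first countable.
\end{proposition}
\begin{proof}
Let $X$ be first countable and weird. By Lemma \ref{lem-fusion}, $\KKK$ is
proper. In its extension $X$ is countably compact, but not compact, since the
generic filter has empty intersection. Follow $\KKK$ by a proper poset adding a
copy $\langle x_\xi:\xi<\omega_1\rangle$ of $\omega_1$ in $X$. We meet $\aleph_1$
dense sets, which decide the $x_\xi$ and, for each limit $\delta$ and each member
of a countable base at $x_\delta$, a tail of $\delta$ mapped into that member. So
PFA gives a continuous injection of $\omega_1$ into $X$. Let $z$ be a complete
accumulation point of its range. Each closed neighborhood of $z$ has a club
preimage. By first countability, so does $\{z\}$, which is impossible.
\end{proof}

Two questions remain open. First, we do not know whether the existence of a
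first countable weird space by itself yields a Gregory tree; our proof of
$(3)\to(1)$ in Theorem \ref{thm-first} uses all subcontinua, not just the
points. Second, we do not know whether first countability can be omitted from
Theorem \ref{thm-ch}. In particular, that theorem does not rule out a CH
construction of an HS weird space with a point of uncountable character.

\end{document}
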